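\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
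\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Compact objects in equal characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a nontrivial connected reductive group over a local field of characteristic $p$, we show that the derived category of smooth mod $p$ representations has no nonzero compact objects, and that every nonzero representation has infinite projective dimension. We also prove that, among linear groups over such a field, Schneider's equivalence with differential graded Hecke modules holds only for $p$-adic Lie groups.
\end{abstract}

\section{Introduction}

Let $G$ be a locally pro-$p$ group and $k$ a field of characteristic $p$. Write $\Mod_k(G)$ for the category of smooth $G$-representations over $k$, and $D(G)$ for its unbounded derived category. If $G$ is a $p$-adic Lie group and $U$ is a torsion-free open pro-$p$ subgroup, then $\ind_U^G(k)$ is a compact generator of $D(G)$. Hence $D(G)$ is equivalent to the derived category of a differential graded Hecke algebra $\HH_U^\bullet$. This is Schneider's theorem \cite{Sch}. It covers reductive groups over finite extensions of $\mathbb{Q}_p$, and it leaves out reductive groups over $\mathbb{F}_q(\!(t)\!)$. The same restriction appears in the recent work \cite[Thm.~1.1]{SS26}, which treats $D^b(G)$ over all local fields but the subcategory $D(G)^c$ of compact objects only for $p$-adic Lie groups.

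In this paper we decide whether Schneider's theorem has an analogue in equal characteristic, for any choice of generator and of algebra. The answer is negative. From now on $F$ is a local field of characteristic $p$.

\begin{theorem}\label{intromain}
Let $\bG$ be an affine algebraic group over $F$ such that $G=\bG(F)$ is infinite, for instance a nontrivial connected reductive group. Then neither $D(G)$ nor its left completion $\widehat{D}(G)$ has a nonzero compact object.
\end{theorem}

In particular $D(G)$ is not equivalent to the derived category of any differential graded algebra, or of any small differential graded category. We include $\widehat{D}(G)$ because it is the category that occurs in the six-functor formalism of \cite{HM}. On the abelian level the proof gives the following.

\begin{theorem}\label{intropd}
For $G$ as in Theorem \ref{intromain}, every nonzero object of $\Mod_k(G)$ has infinite projective dimension.
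\end{theorem}

Projective dimension zero was excluded for $p$-adic reductive groups by Schneider and Sorensen \cite{SS24}, and for reductive groups over all non-archimedean local fields by Ophir and Sorensen \cite{OS}. Theorem \ref{intropd} is special to equal characteristic: for a $p$-adic Lie group, the generator $\ind_U^G(k)$ above has projective dimension at most $\dim G$.

The closest earlier result on compact objects that we know of is due to Hall, Neeman and Rydh \cite{HNR}. They show that the derived category of the stack $B\mathbb{G}_a$ has no nonzero compact objects in characteristic $p$. In their setting compact objects are finite-dimensional, which gives no information for a non-compact group $G$. In fact Theorems \ref{intromain} and \ref{intropd} cannot be read off from the compact open subgroups of $G$. They hold for the additive group $F$, but the trivial representation of $\ZZ\ltimes F$ is compact and has finite projective dimension (Example \ref{contraction}).

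Both theorems follow from a vanishing result for corestriction on tori. The point is that $V'$ does not depend on $g$.

\begin{theorem}\label{introcor}
Let $G=\bG(F)$, let $\bT\subset\bG$ be a nontrivial $F$-torus, and let $C\subset\bT(F)$ be an open pro-$p$ subgroup. For every compact open subgroup $V\subset G$ and every $i\geq0$ there is an open subgroup $V'\subset V$ such that
$$
\cores: H^i(C\cap gV'g^{-1},k)\longrightarrow H^i(C\cap gVg^{-1},k)
$$
is zero for all $g\in G$.
\end{theorem}

The technique of killing a transition map on all double cosets at once, using an exterior algebra description of the cohomology, is from \cite{SS24}. There it is applied to restriction maps between uniform groups. In degree zero, and with a compact open subgroup in place of $C$, the conclusion of Theorem \ref{introcor} is a form of the fairness condition of \cite{OS}. Lazard's theory is not available for the compact open subgroups of $\bG(F)$, and we avoid their cohomology by testing classes on the much smaller group $C$.

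The existence of \emph{enough} compact objects turns out to be a local matter, and here we obtain a converse to Schneider's theorem. Call $D(G)$ a \emph{retract} of a triangulated category $\mathcal{T}$ if its identity functor factors through $\mathcal{T}$, up to isomorphism, by exact functors that preserve coproducts. For example, if $D(G)$ is dualizable as a presentable stable $\infty$-category, then it is a retract of a compactly generated category \cite[Prop.~D.7.3.1]{Lur}.

\begin{theorem}\label{introconverse}
For a closed subgroup $G\subset\GL_d(F)$ the following are equivalent:
\begin{itemize}
\item[i.] $D(G)$ is compactly generated;
\item[ii.] $D(G)$ is a retract of a compactly generated triangulated category;
\item[iii.] $G$ is a $p$-adic Lie group.
\end{itemize}
\end{theorem}

One half of Schneider's theorem survives for formal reasons. The functor $D(G)\to D(\HH_U^\bullet)$ is always fully faithful (Proposition \ref{ff}).


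\section{Detecting subgroups}

Until Section \ref{alg}, $G$ is any locally pro-$p$ group. For a compact open subgroup $V$ we put $\bX_V=\ind_V^G(k)=k[G/V]$, so that $\Hom_G(\bX_V,W)=W^V$. For a compact subgroup $C$, not necessarily open, $H^i(C,-)$ denotes continuous cohomology. It commutes with direct sums, and $H^i(C,W)=\Hom_{D(C)}(k,W[i])$. We refer to \cite[Ch.~I]{NSW} for its basic properties.

\begin{definition}\label{detecting}
A compact subgroup $C\subset G$ is \emph{detecting} in $G$ if for every compact open subgroup $V\subset G$ and every $i\geq0$ there is an open subgroup $V'\subset V$ such that
$$
\cores: H^i(C\cap gV'g^{-1},k)\longrightarrow H^i(C\cap gVg^{-1},k)
$$
vanishes for all $g\in G$. We say that $G$ has \emph{enough detecting subgroups} if every open subgroup of $G$ contains a subgroup that is detecting in $G$.
\end{definition}

Corestriction is transitive, so it suffices to check the condition after shrinking $V$.

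\begin{lemma}\label{coefface}
Let $C$ be detecting in $G$, let $W$ be in $\Mod_k(G)$, and let $i\geq0$. There is a surjection $P\to W$ in $\Mod_k(G)$ for which $H^i(C,P)\to H^i(C,W)$ is zero.
\end{lemma}

\begin{proof}
Let $V'\subset V$ be as in Definition \ref{detecting}. As a $C$-representation, $\bX_{V'}$ is the direct sum of the permutation modules on the $C$-orbits in $G/V'$, and these orbits are finite. On the orbit of $gV'$ the projection $\bX_{V'}\to\bX_V$ is the natural map
$$
k[C/(C\cap gV'g^{-1})]\longrightarrow k[C/(C\cap gVg^{-1})]\subset\bX_V.
$$
Under Shapiro's isomorphism this map induces corestriction. Therefore $H^i(C,\bX_{V'})\to H^i(C,\bX_V)$ is zero.

Now choose a surjection $\bigoplus_\alpha\bX_{V_\alpha}\to W$, choose $V'_\alpha\subset V_\alpha$ for each $\alpha$, and take $P=\bigoplus_\alpha\bX_{V'_\alpha}$.
\end{proof}

By a \emph{chain} starting at $W_0$ we mean a family of short exact sequences
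$$
0\longrightarrow W_{n+1}\longrightarrow P_n\longrightarrow W_n\longrightarrow0\qquad(n\geq0)
$$
in $\Mod_k(G)$. It gives morphisms $\delta_n:W_n[n]\to W_{n+1}[n+1]$ in $D(G)$. We write
$$
\epsilon_n=\delta_{n-1}\circ\cdots\circ\delta_0:W_0\longrightarrow W_n[n],\qquad\epsilon_0=\mathrm{id}.
$$

\begin{proposition}\label{chain}
Let $C$ be detecting in $G$. Every $W_0$ in $\Mod_k(G)$ starts a chain for which all the maps $H^0(C,W_0)\to H^n(C,W_n)$ induced by the $\epsilon_n$ are injective.
\end{proposition}

\begin{proof}
Given $W_n$, choose $P_n\to W_n$ by Lemma \ref{coefface} with $i=n$, and let $W_{n+1}$ be the kernel. By the long exact sequence, the connecting map $H^n(C,W_n)\to H^{n+1}(C,W_{n+1})$ is injective. Up to sign, $\epsilon_n$ induces the composite of the first $n$ of these maps.
\end{proof}


\section{The connection to compact objects}

Recall that an object $X$ is compact if $\Hom(X,-)$ commutes with coproducts. Call a morphism $f:X\to Y$ \emph{weakly compact} if, for every morphism $b:Y\to\bigoplus_{n\geq0}Z_n$, all but finitely many of the components $\pr_n\circ\, b\circ f$ vanish. Every morphism with compact source is weakly compact. We write $h^i$ for the cohomology objects of a complex.

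\begin{lemma}\label{dies}
If $f:X\to W_0$ is weakly compact in $D(G)$, then for any chain starting at $W_0$ we have $\epsilon_n\circ f=0$ for all large $n$.
\end{lemma}

\begin{proof}
Put $Z=\bigoplus_{n\geq0}W_n[n]$, and let $s:Z\to Z$ be given by $\delta_n$ on the $n$th summand. Then $s$ is zero on cohomology, so $1-s$ is an isomorphism. Let $\iota:W_0\to Z$ be the inclusion and put $b=(1-s)^{-1}\iota$. We have $b=\iota+sb$, as well as $\pr_0s=0$ and $\pr_{n+1}s=\delta_n\pr_n$. By induction $\pr_nb=\epsilon_n$. Now apply the definition to $b$.
\end{proof}

\begin{lemma}\label{survives}
Let $f:X\to W_0$ be a morphism in $D(G)$, and fix a chain starting at $W_0$. Let $x\in X^0$ be a cocycle fixed by a compact subgroup $C$, and let $w\in W_0^C$ be the image of its class under $h^0(f)$. If $w$ has nonzero image in $H^n(C,W_n)$, then $\epsilon_n\circ f\neq0$.
\end{lemma}

\begin{proof}
The cocycle $x$ defines a morphism $k\to X|_C$ in $D(C)$. Its composite with the restriction of $\epsilon_n\circ f$ is the image of $w$ in $\Hom_{D(C)}(k,W_n[n])$.
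\end{proof}

We recall that $\widehat{D}(G)$ is the limit of the $\infty$-categories $D^{\geq-n}(G)$ under truncation. It carries a nondegenerate $t$-structure whose bounded below part is $D^+(G)$, and every object $X$ is the limit of its truncations $\tau^{\geq-n}X$.

\begin{proposition}\label{criterion}
Suppose $G$ has enough detecting subgroups. Then:
\begin{itemize}
\item[i.] If $X$ in $D(G)$ has $h^0(X)\neq0$, then for every $n\geq0$ there is a $W$ in $\Mod_k(G)$ with $\Hom_{D(G)}(X,W[n])\neq0$. In particular, nonzero representations have infinite projective dimension;
\item[ii.] $D(G)$ has no nonzero compact objects;
\item[iii.] $\widehat{D}(G)$ has no nonzero compact objects.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $h^0(X)\neq0$. Embed $h^0(X)$ in an injective object $W_0$ of $\Mod_k(G)$. Since $\Hom_{D(G)}(X,W_0)=\Hom_G(h^0(X),W_0)$, the embedding comes from a morphism $f:X\to W_0$. Choose a cocycle $x\in X^0$ with nonzero class. Its stabilizer is open, so it contains a detecting subgroup $C$. Take the chain of Proposition \ref{chain}. By Lemma \ref{survives} we have $\epsilon_n\circ f\neq0$ for all $n$. This proves i. By Lemma \ref{dies} the object $X$ is not compact. Every nonzero object has $h^0\neq0$ after a shift, so ii follows.

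For iii, first let $(W_n)_{n\geq0}$ be any sequence in $\Mod_k(G)$. The truncation $\tau^{\geq-N}$ of $\bigoplus_nW_n[n]$ is $\prod_{n\leq N}W_n[n]$. Passing to the limit over $N$ gives $\bigoplus_nW_n[n]=\prod_nW_n[n]$ in $\widehat{D}(G)$.

Suppose now that $X$ is compact in $\widehat{D}(G)$ and $h^0(X)\neq0$. If there were a nonzero morphism $X\to W_n[n]$ for every $n\geq0$, we would obtain a morphism from $X$ to the coproduct with infinitely many nonzero components. So there is an $n\geq0$ with $\Hom(X,W[n])=0$ for all $W$. This group equals $\Hom_{D(G)}(\tau^{\geq-n}X,W[n])$, which contradicts i.
\end{proof}


\section{Abelian subgroups of infinite rank}

All our detecting subgroups will be abelian. The following is the only cohomological computation we need.

\begin{lemma}\label{abelian}
Let $A$ be an abelian pro-$p$ group that is torsion-free or killed by $p$. Let $A'\subset A$ be an open subgroup with $A/A'\simeq(\ZZ/p)^r$. Then $\cores:H^i(A',k)\to H^i(A,k)$ is zero for $0\leq i<r$.
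\end{lemma}

\begin{proof}
If $A$ is killed by $p$ then $A'$ is a direct factor of $A$. So restriction is surjective, and $\cores\circ\res=p^r=0$.

If $A$ is torsion-free then its Pontryagin dual $A^\vee$ is divisible. The inclusion $(\ZZ/p)^r\subset A^\vee$ therefore extends to an injection $(\mathbb{Q}_p/\ZZ_p)^r\to A^\vee$, and this injection splits. Dually,
$$
A=\ZZ_p^r\times B\quad\text{and}\quad A'=(p\ZZ_p)^r\times B
$$
for some $B$. Corestriction is induced by the augmentation $k[A/A']\to k$, which is an external tensor product. By the K\"unneth formula it is the tensor product of $r$ copies of $\cores:H^*(p\ZZ_p,k)\to H^*(\ZZ_p,k)$ and the identity of $H^*(B,k)$. Each of these $r$ maps is multiplication by $p=0$ in degree zero. On a K\"unneth summand of total degree less than $r$, at least one of them is applied in degree zero.
\end{proof}

Call a group \emph{large abelian} if it is an abelian pro-$p$ group that is not topologically finitely generated, and that is either torsion-free or killed by $p$. Open subgroups of such a group are again large abelian. A large abelian group has quotients $(\ZZ/p)^r$ for every $r$.

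\begin{proposition}\label{cocompact}
Let $C\subset G$ be a large abelian closed subgroup with centralizer $Z_G(C)$. If $G=Z_G(C)\,\Omega$ for a compact set $\Omega$, then $C$ is detecting in $G$.
\end{proposition}

\begin{proof}
Fix $V$ and $i$. The groups in Definition \ref{detecting} do not change if $g$ is multiplied on the left by an element of $Z_G(C)$. So we only need to consider $g\in\Omega$.

As $\Omega$ is compact, $A=C\cap\bigcap_{g\in\Omega}gVg^{-1}$ is open in $C$. Choose an open $A'\subset A$ with quotient $(\ZZ/p)^{i+1}$, and a compact open subgroup $V_1\subset G$ with $C\cap V_1\subset A'$. The subgroup $V'=V\cap\bigcap_{g\in\Omega}g^{-1}V_1g$ is open, and
$$
C\cap gV'g^{-1}\subset A'\subset A\subset C\cap gVg^{-1}\qquad\text{for all }g\in\Omega.
$$
The corestriction in question thus factors through the one from $A'$ to $A$, which vanishes by Lemma \ref{abelian}.
\end{proof}

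This applies when $G$ is compact, and when $C$ is central. It does not apply to a group such as $\mathrm{SL}_2(F)$, for which we must control $C\cap gVg^{-1}$ as $g$ goes to infinity.


\section{The case of algebraic groups}\label{alg}

\subsection{Notation and a curve in the torus}

Let $\OO$ be the valuation ring of $F$, let $\varpi$ be a uniformizer, and let $v$ be the valuation with $v(\varpi)=1$, extended to an algebraic closure $\overline{F}$. For a matrix $B$ we let $v(B)$ be the minimum of the valuations of its entries. For $m\geq1$ put
$$
K_m=\{y\in\GL_d(F):v(y-1)\geq m\}.
$$
The map $y\mapsto y-1$ identifies $K_m/K_{2m}$ with the additive group of $\varpi^mM_d(\OO)/\varpi^{2m}M_d(\OO)$. Since $F$ has characteristic $p$,
\begin{equation}\label{elementary}
K_m/K_{2m}\text{ is an elementary abelian $p$-group.}
\end{equation}

Fix a nontrivial $F$-torus $\bT\subset\GL_d$ and an open pro-$p$ subgroup $C\subset\bT(F)$. The group $\overline{F}^\times$ has no $p$-torsion, so $C$ is torsion-free. For $g\in\GL_d(F)$ we consider the open subgroups
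$$
C_m(g)=C\cap gK_mg^{-1}.
$$

\begin{lemma}\label{curve}
There are $q\in F[x]$ and $0\neq Q\in M_d(F[x])$ with $Q(0)=0$ such that, for all $x\in\OO$,
$$
q(x)\in\OO^\times\quad\text{and}\quad c(x):=1+q(x)^{-1}Q(x)\in C.
$$
\end{lemma}

\begin{proof}
Let $F'=F(\alpha)$, with $\alpha\neq0$, be a finite Galois extension that splits $\bT$. Let $\lambda$ be a nontrivial cocharacter of $\bT$ over $F'$. The element
$$
c(x)=\prod_{\sigma\in\mathrm{Gal}(F'/F)}(\sigma\lambda)\big(1+\sigma(\alpha)x\big)\in\bT(F'(x))
$$
is Galois invariant, so it lies in $\bT(F(x))$. It is regular at $x=0$, with value $1$. For a character $\chi$ we have $\chi(c(x))=\prod_\sigma(1+\sigma(\alpha)x)^{\langle\chi,\sigma\lambda\rangle}$, and the linear factors are pairwise coprime. Taking $\chi$ with $\langle\chi,\lambda\rangle\neq0$ shows that $c$ is not constant.

Let $q$ be a common denominator of the entries of $c$ with $q(0)=1$, and put $Q=q\cdot(c-1)$. For $x$ close to $0$ we have $q(x)\in\OO^\times$ and $c(x)\in C$. Finally replace $x$ by $\varpi^Nx$ for a large $N$.
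\end{proof}

\subsection{A uniform bound on the gaps of a filtration}

The groups $C_m(g)$ can be arbitrarily small as $g$ varies. Nevertheless they keep shrinking with $m$, at a rate that is independent of $g$.

\begin{proposition}\label{gaps}
There are integers $m_0,b\geq1$ such that $C_{m+b}(g)\subsetneq C_m(g)$ for all $m\geq m_0$ and all $g\in\GL_d(F)$.
\end{proposition}

\begin{proof}
We first choose the constants. Let $q$, $Q$ and $c$ be as in Lemma \ref{curve}, and let $e\geq1$ be the degree of $Q$. Pick distinct elements $y_0,\dots,y_e\in\OO$, and let $a$ be the valuation of their Vandermonde determinant. By Cramer's rule, every polynomial $R(y)=\sum_{j=0}^eR_jy^j$ with coefficients in $M_d(F)$ satisfies
\begin{equation}\label{vandermonde}
\min_jv(R_j)\ \leq\ \min_{y\in\OO}v(R(y))\ \leq\ \min_jv(R_j)+a.
\end{equation}
Put $b=e+a$. Next pick $x_0\in\OO$ with $c(x_0)\neq1$. The matrix $c(x_0)$ lies in a torus, so it has an eigenvalue $\zeta\neq1$. Let $m_0\geq1$ be an integer greater than $v(\zeta-1)$.

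Now fix $g$, and write $g^{-1}Q(x)g=\sum_{j=1}^eB_jx^j$. Not all $B_j$ are zero. For integers $s\geq0$ define
$$
\gamma(s)=\min_{1\leq j\leq e}\big(v(B_j)+js\big),\qquad
\mu(s)=\min_{x\in\varpi^s\OO}v\big(g^{-1}c(x)g-1\big).
$$
Apply \eqref{vandermonde} to $R(y)=g^{-1}Q(\varpi^sy)g$. Since $q$ takes unit values on $\OO$, we obtain $\gamma(s)\leq\mu(s)\leq\gamma(s)+a$. Also $\gamma(s)+1\leq\gamma(s+1)\leq\gamma(s)+e$. Hence
$$
\mu(s)\longrightarrow\infty\quad\text{and}\quad\mu(s+1)\leq\mu(s)+b.
$$
The eigenvalues of a matrix $B$ have valuation at least $v(B)$, and $\zeta-1$ is an eigenvalue of $g^{-1}c(x_0)g-1$. So $\mu(0)\leq v(\zeta-1)<m_0$.

Given $m\geq m_0$, let $s$ be minimal with $\mu(s)\geq m$. Then $s\geq1$, and
$$
m\leq\mu(s)\leq\mu(s-1)+b<m+b.
$$
If the minimum $\mu(s)$ is attained at $x$, then $c(x)$ lies in $C_m(g)$ but not in $C_{m+b}(g)$.
\end{proof}

\begin{corollary}\label{rank}
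Let $r\geq1$ and $m\geq\max\{m_0,rb\}$. For every $g\in\GL_d(F)$ the quotient $C_m(g)/C_{2m}(g)$ is elementary abelian of rank at least $r$.
\end{corollary}

\begin{proof}
It is elementary abelian by \eqref{elementary}. By Proposition \ref{gaps} the groups $C_{m+jb}(g)$, for $0\leq j\leq r$, are strictly decreasing, and they all contain $C_{2m}(g)$.
\end{proof}

\subsection{The proof of Theorem \ref{introcor}}

Choose a closed embedding $\bG\subset\GL_d$. Given $V$ and $i$, take $m\geq\max\{m_0,(i+1)b\}$ so large that $G\cap K_m\subset V$, and put $V'=G\cap K_{2m}$. For $g\in G$ we have
$$
C\cap gV'g^{-1}=C_{2m}(g)\subset C_m(g)\subset C\cap gVg^{-1}.
$$
The group $C_m(g)$ is a torsion-free abelian pro-$p$ group. By Corollary \ref{rank} and Lemma \ref{abelian}, corestriction from $C_{2m}(g)$ to $C_m(g)$ vanishes in degree $i$. The map in the theorem factors through it. \qed

\subsection{The proof of Theorems \ref{intromain} and \ref{intropd}}

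By Proposition \ref{criterion} it suffices to prove the following.

\begin{theorem}\label{enough}
If $\bG$ is an affine algebraic group over $F$ and $G=\bG(F)$ is infinite, then $G$ has enough detecting subgroups.
\end{theorem}

\begin{proof}
The Zariski closure of $G$ in $\bG$ is a geometrically reduced subgroup with the same $F$-points. So we may assume that $\bG$ is smooth. It has positive dimension because $G$ is infinite. Its identity component $\bG^\circ$ has a maximal torus $\bT$ defined over $F$ by \cite[Thm.~18.2]{Bor}.

Suppose $\bT$ is nontrivial. This is always so for a nontrivial connected reductive group. Every open subgroup of $G$ contains an open pro-$p$ subgroup of $\bT(F)$, and the latter is detecting by Theorem \ref{introcor}.

Suppose $\bT$ is trivial. Then $\bG^\circ$ is unipotent. The last nontrivial term $\mathbf{Z}$ of its descending central series is a smooth connected central $F$-subgroup of positive dimension. By the implicit function theorem $\mathbf{Z}(F)$ is not discrete, and all its elements have $p$-power order. So the closed subgroup $Z'=\{z\in\mathbf{Z}(F):z^p=1\}$ is not discrete either. For any compact open subgroup $V\subset G$, the group $C=Z'\cap V$ is therefore infinite and killed by $p$, hence large abelian. Its centralizer contains $\bG^\circ(F)$, which has finite index in $G$. By Proposition \ref{cocompact}, $C$ is detecting.
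\end{proof}


\section{Closed subgroups and Hecke modules}

\subsection{A compact object}

The next example shows that Theorems \ref{intromain} and \ref{intropd} fail for some closed subgroups of $\GL_d(F)$ that are not $p$-adic Lie groups.

\begin{example}\label{contraction}
Let $G=\ZZ\ltimes F\subset\GL_2(F)$ be the group of affine maps $x\mapsto\varpi^nx+y$. Let $t\in G$ be multiplication by $\varpi$, and let $N\simeq\OO$ be the group of translations by $\OO$. We claim that the trivial representation $k$ has projective dimension at most one and is compact in $D(G)$.

The set $G/N$ is the set of balls in $F$. Joining each ball to the next larger ball that contains it gives a tree. Its augmented chain complex is an exact sequence
$$
0\longrightarrow\bX_N\longrightarrow\bX_N\longrightarrow k\longrightarrow0,
$$
with first map $gN\mapsto gN-gt^{-1}N$. For $W$ in $\Mod_k(G)$ we obtain a long exact sequence
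$$
\cdots\longrightarrow\Ext^i_G(k,W)\longrightarrow H^i(N,W)\xrightarrow{\ 1-\phi\ }H^i(N,W)\longrightarrow\Ext^{i+1}_G(k,W)\longrightarrow\cdots,
$$
where $\phi$ is restriction to $tNt^{-1}$ followed by the action of $t^{-1}$. The power $\phi^n$ factors through restriction to $t^nNt^{-n}\simeq\varpi^n\OO$. A class of positive degree dies on a small enough open subgroup. So for $i\geq1$ the map $\phi$ is locally nilpotent on $H^i(N,W)$, and $1-\phi$ is bijective. Thus $\Ext^i_G(k,W)=0$ for $i\geq2$.

The long exact sequence also shows that the functors $\Ext_G^i(k,-)$ commute with direct sums. Since $\Hom_G(k,-)$ has finite cohomological dimension, its derived functor can be computed on any unbounded complex of acyclic objects \cite[Cor.~I.5.3($\gamma$)]{Har}. A direct sum of such complexes is again one. Hence $k$ is compact.
\end{example}

\subsection{The proof of Theorem \ref{introconverse}}

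We use the following structure theorem of Pink \cite[Cor.~0.5]{Pin}. A compact subgroup $\Gamma\subset\GL_d(F)$ has closed normal subgroups $\Gamma_3\subset\Gamma_2\subset\Gamma_1$ with these properties:
\begin{itemize}
\item $\Gamma/\Gamma_1$ is finite, $\Gamma_1/\Gamma_2$ is abelian, and $\Gamma_3$ is solvable;
\item if $\Gamma_2/\Gamma_3$ is nontrivial, there is a connected adjoint group $\mathbf{H}$ over a local field $E$ of characteristic $p$, with simply connected cover $\widetilde{\mathbf{H}}$, such that $\Gamma_2/\Gamma_3$ is topologically isomorphic to the image in $\mathbf{H}(E)$ of a compact open subgroup of $\widetilde{\mathbf{H}}(E)$.
\end{itemize}

\begin{lemma}\label{contains}
A closed pro-$p$ subgroup $U\subset\GL_d(F)$ that is not a $p$-adic Lie group contains a large abelian closed subgroup.
\end{lemma}

\begin{proof}
We first find a solvable closed subgroup $S\subset U$ that is not a $p$-adic Lie group. Apply Pink's theorem to $\Gamma=U$. If $\Gamma_2=\Gamma_3$, take $S=\Gamma_1$. Otherwise $\widetilde{\mathbf{H}}$ contains a nontrivial $E$-torus. The map $\widetilde{\mathbf{H}}(E)\to\mathbf{H}(E)$ has finite kernel, so a small open pro-$p$ subgroup $C_0$ of this torus embeds in $\Gamma_2/\Gamma_3$. By Corollary \ref{rank}, $C_0$ has elementary abelian subquotients of arbitrarily large rank, so it is not a $p$-adic Lie group. Take for $S$ its preimage in $\Gamma_2$.

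By the Lie--Kolchin theorem we may replace $S$ by an open subgroup and assume that it is triangular over $\overline{F}$. Let $S_u$ be the closed normal subgroup of unipotent elements. It is nilpotent and has finite $p$-power exponent.

If $S_u$ is finite, choose an open subgroup $C\subset S$ with $C\cap S_u=1$. Then $C$ embeds in $(\overline{F}^\times)^d$, so it is abelian and torsion-free. It is not finitely generated, because $S$ is not a $p$-adic Lie group.

If $S_u$ is infinite, let $A$ be a maximal abelian normal subgroup of $S_u$. It is closed, and it is its own centralizer because $S_u$ is nilpotent. So $S_u/A$ embeds in $\mathrm{Aut}(A)$, and $A$ must be infinite. Since $A$ has finite exponent, its $p$-torsion subgroup $C$ is infinite as well. In both cases $C$ is large abelian.
\end{proof}

\begin{lemma}\label{retract}
Suppose $D(G)$ is a retract of a compactly generated triangulated category. For every $Y$ in $D(G)$ and $y\in h^0(Y)$ there is a weakly compact morphism $f:X\to Y$ such that $y$ lies in the image of $h^0(f)$.
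\end{lemma}

\begin{proof}
Let $\Phi:D(G)\to\mathcal{T}$ and $\Psi:\mathcal{T}\to D(G)$ be the given functors, and identify $\Psi\Phi$ with the identity. The functor $h^0\Psi$ is homological and preserves coproducts. On a compactly generated category, the value of such a functor at an object $M$ is the filtered colimit of its values at the compact objects mapping to $M$ \cite[Sect.~2]{Kra}. So there are a compact object $P$ and a morphism $u:P\to\Phi(Y)$ such that $y$ lies in the image of $h^0\Psi(u)$. Put $f=\Psi(u)$.

For any $b:Y\to\bigoplus_nZ_n$, almost all components of $\Phi(b)\circ u:P\to\bigoplus_n\Phi(Z_n)$ vanish. Applying $\Psi$ gives the same statement for $b\circ f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introconverse}]
The implication iii $\Rightarrow$ i is Schneider's theorem \cite{Sch}, and i $\Rightarrow$ ii is trivial. Assume ii, and suppose that $G$ is not a $p$-adic Lie group. Then neither is its open pro-$p$ subgroup $U=G\cap K_1$.

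Let $w\in\bX_U$ be the basis vector of the coset $U$. By Lemma \ref{retract} there are a weakly compact $f:X\to\bX_U$ and a cocycle $x\in X^0$ whose class maps to $w$. By Lemma \ref{contains}, $U$ has a large abelian closed subgroup $C$. After passing to an open subgroup of $C$ we may assume that $C$ fixes $x$.

By Proposition \ref{cocompact}, $C$ is detecting in the compact group $U$. So Proposition \ref{chain} gives a chain $(W_n)$ in $\Mod_k(U)$ with $W_0=k$ such that $1\in k$ has nonzero image in every $H^n(C,W_n)$. Applying the exact functor $\ind_U^G$ gives a chain in $\Mod_k(G)$ starting at $\bX_U$. Every $U$-representation $W$ is naturally a direct summand of $\ind_U^G(W)|_U$, and for $W=k$ the inclusion sends $1$ to $w$. Hence $w$ has nonzero image in $H^n(C,\ind_U^G(W_n))$ for every $n$.

By Lemma \ref{survives} the induced chain has $\epsilon_n\circ f\neq0$ for all $n$. This contradicts Lemma \ref{dies}.
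\end{proof}

\subsection{The Hecke functor}

Let $G$ be any locally pro-$p$ group and $U$ any open pro-$p$ subgroup. Choose an injective resolution $\bX_U\to I^\bullet$ and put $\HH_U^\bullet=\End_G^\bullet(I^\bullet)^{\mathrm{op}}$. As in \cite{Sch}, the functor
$$
H=R\Hom_G(I^\bullet,-):D(G)\longrightarrow D(\HH_U^\bullet)
$$
has the left adjoint $L=I^\bullet\otimes^{\mathbb{L}}_{\HH_U^\bullet}-$. The next statement is a variant of the Gabriel--Popescu theorem (compare \cite[Sect.~C.2]{Lur}), and we claim no novelty for the argument.

\begin{proposition}\label{ff}
The functor $H$ is fully faithful.
\end{proposition}

\begin{proof}
If $J$ is a homotopically injective complex, then $\Hom_{D(G)}(\bX_V,J[i])=h^i(J^V)$. Since $J$ is smooth, it follows that
\begin{equation}\label{stalk}
\varinjlim_V\Hom_{D(G)}(\bX_V,Y[i])=h^i(Y)
\end{equation}
for all $Y$ in $D(G)$, where $V$ runs over the open subgroups of $U$.

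As $U$ is pro-$p$, each $\bX_V$ has a finite filtration with quotients $\bX_U$. Therefore $P_V=H(\bX_V)$ is compact, and the counit $L(P_V)\to\bX_V$ is an isomorphism. By \eqref{stalk}, the functor $L$ gives natural maps
$$
\theta_M:\varinjlim_V\Hom(P_V,M[i])\longrightarrow h^i(LM).
$$
Both sides are homological in $M$ and preserve coproducts. For $M=\HH_U^\bullet$ the unit $M\to HLM$ is an isomorphism, so $\theta_M$ is bijective for all $i$. Hence it is bijective for all $M$.

Take $M=H(Y)$. By adjunction and \eqref{stalk}, the composite of $\theta_M$ with the map $h^i(LHY)\to h^i(Y)$ induced by the counit is bijective. So the counit is an isomorphism.
\end{proof}

\begin{corollary}
Let $G\subset\GL_d(F)$ be a closed subgroup that is not a $p$-adic Lie group, and let $U\subset G$ be an open pro-$p$ subgroup. Then $D(G)$ is the Verdier quotient of $D(\HH_U^\bullet)$ by the kernel of $L$, and this kernel is nonzero.
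\end{corollary}

\begin{proof}
The first assertion holds because $L$ has a fully faithful right adjoint. If the kernel were zero then $D(G)$ would be compactly generated, contrary to Theorem \ref{introconverse}.
\end{proof}


\end{document}
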